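\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newcommand{\HR}{\textsl{HR-$\text{Q}_\text{L}^\text{U}$}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ow}{\triangleright}

\title{\Large\bf Stable Matching with Lower and Upper Quotas:\\
Linear Time at Quota Two and the Cost of Going Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Hospital Residents problem with lower and upper quotas (\HR), a hospital
that cannot reach its lower quota stays closed. Boehmer and Heeger [ACM TEAC
2022] solved \HR in $\Oh(n^3m)$ time for $n$ residents and $m$ hospitals when
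no lower quota exceeds two. We solve this case in time linear in the input size
$L=\Oh(nm)$. For arbitrary lower quotas $l(h)$, our algorithm takes
$\Oh(3^KL)$ time, where $K=\sum_h\max\{0,l(h)-2\}$, and the Exponential Time
Hypothesis excludes a subexponential dependence on~$K$. The linear bound extends
to every set of admissible hospital sizes that never skips two consecutive
numbers, while every other set gives an NP-complete problem. Finally, we answer
the question of Boehmer and Heeger on non-bipartite many-to-many matchings with
lower quotas at most two. This problem is solvable in linear time if every closed
agent may join a blocking coalition. It is NP-complete if closed agents with
lower quota two may not.
\end{abstract}

\section{Introduction}

The Hospital Residents problem of Gale and Shapley~\cite{GS} asks for a stable
assignment of residents to hospitals of limited capacity. Such an assignment
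always exists and can be computed in linear time. Many institutions, however,
cannot operate with arbitrarily few participants. Bir\'o et al.~\cite{BFIM}
therefore gave each hospital a lower quota as well. A hospital either meets this
quota or is closed, and a matching is also unstable if enough residents would
gain by opening a closed hospital. In the resulting problem \HR, stable matchings
need not exist, and deciding whether they do is NP-complete already for quotas at
most three~\cite{BFIM}.

The case of lower quotas at most two was open for ten years. Boehmer and
Heeger~\cite[Theorem~4]{BH} solved it in $\Oh(n^3m)$ time by extending the
rotations of Irving's \textsc{Stable Roommates} algorithm~\cite{Irving}. To our
knowledge, this bound has not been improved. It leaves three questions. Can the
problem be solved as fast as its special case \textsc{Stable Roommates}, that is,
in linear time? What happens if a few lower quotas exceed two? And, as Boehmer
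and Heeger ask in their conclusion, does tractability survive if the agents form
an arbitrary graph and all of them have quotas?

\subsection{Our Contributions}

We answer all three questions; see Table~\ref{tab}. Throughout, $L$ is the number
of agents plus the number of acceptable pairs, and
$K=\sum_v\max\{0,l(v)-2\}$ is the total excess of the lower quotas over two.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Setting & Previously~\cite{BH} & This paper\\
\midrule
\HR, lower quotas $\le2$ & $\Oh(n^3m)$ & $\Oh(L)\subseteq\Oh(nm)$ (T.~\ref{t:lin})\\
\HR, parameter $K$ & -- & $\Oh(3^KL)$ (T.~\ref{t:fpt})\\
\HR, a single lower quota $>2$ & -- & NP-complete (P.~\ref{p:one})\\
Hospitals with a fixed size set & -- & $\Oh(L)$ or NP-complete (P.~\ref{p:dich})\\
Any graph, lower quotas $\le2$, stability & open & NP-complete (T.~\ref{t:hard})\\
Any graph, lower quotas $\le2$, eager stability & open & $\Oh(L)$ (T.~\ref{t:eager})\\
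Any graph, any quotas, eager stability & -- & $\Oh(3^KL)$ (T.~\ref{t:eager})\\
\bottomrule
\end{tabular}
\caption{Summary of results. Eager stability lets every closed agent join a
blocking coalition.}\label{tab}
\end{table}

First, we solve \HR with lower quotas at most two in $\Oh(L)$ time. A linear
number of queries to the preferences is necessary. Indeed, a \textsc{Stable
Roommates} instance with $n$ agents becomes an \HR instance with $L=\Theta(n^2)$
by creating one hospital per pair, and deciding its solvability takes
$\Omega(n^2)$ Boolean queries~\cite{Rosenbaum}. Our starting point is a simple
reason why two is the threshold: if a hospital with lower quota at most two gains
or loses one applicant, then the set of applicants it rejects changes in at most
one element. This also holds for other size constraints, for instance for a
hospital that takes only an even number of residents, and it leads to a complete
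dichotomy for such constraints.

Second, we solve \HR with arbitrary lower quotas in $\Oh(3^KL)$ time. The
exponent cannot be made $o(K)$ under the Exponential Time Hypothesis (ETH). Nor
can $K$ be replaced by the number of lower quotas above two, since one such quota
already makes the problem NP-complete.

Third, both algorithms work for many-to-many matchings in any graph in which
every edge has an end with lower quota one. Without this assumption, the answer
depends on whether a closed agent with lower quota two may help to open a
neighbor. The question in~\cite{BH} leaves this unspecified, so we settle both
versions.

\subsection{Related Work}

Besides the algorithm for lower quota two, Boehmer and
Heeger~\cite[Corollary~1]{BH} solve \HR in $\Oh(nm\cdot2^{m_{\mathrm{quota}}})$
time, where $m_{\mathrm{quota}}$ counts the hospitals with lower quota at least
two. That bound is incomparable to Theorem~\ref{t:fpt}, in which hospitals with
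lower quota two are free but large quotas are not. Cseh et al.~\cite{CFP} study
Pareto optimality and popularity under the same feasibility constraints. Hamada
et al.~\cite{HIM} consider a different model, in which hospitals cannot close.
Without lower quotas, the non-bipartite many-to-many problem is \textsc{Stable
Fixtures}, which Irving and Scott~\cite{IS} solved in linear time.

Our method comes from the theory of stable Boolean networks.
Subramanian~\cite{Sub} and Feder~\cite{Feder92} described stable matchings as
fixed points of such networks; the formulation by rejection functions that we use
is that of Fleiner~\cite{Fleiner}. Mayr and Subramanian~\cite{MS} find fixed
points of \emph{scatter-free} networks by assigning a wire and propagating, and
Feder~\cite{Feder92,Feder95} does so in polynomial time for all
\emph{nonexpansive} networks. The counting and projection arguments in
Lemmas~\ref{l:iso}, \ref{l:count} and~\ref{l:over} are adapted from these works.
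Running two propagations in lockstep is due to Even et al.~\cite{EIS}. What we add
is that lower quota two fits into this theory (Lemma~\ref{l:nonexp}), propagation
rules of constant amortized cost for agents of unbounded degree, and the treatment
of the side constraints in Sections~\ref{s:large} and~\ref{s:both}.

The boundary in our dichotomy is the one known for general factors of
graphs~\cite{Lovasz,Cornuejols}. Theorem~\ref{t:hard} simulates the \emph{free
edges} of Cechl\'arov\'a and Fleiner~\cite{CF}, who showed that such edges make
\textsc{Stable Roommates} NP-complete.

\subsection{Structure of the Paper}

Section~\ref{s:pre} defines the models. Section~\ref{s:lin} contains the
linear-time algorithm. Section~\ref{s:large} treats larger lower quotas, and
Section~\ref{s:both} treats lower quotas on both ends of an edge.

\section{Preliminaries}\label{s:pre}

An \HR instance has $n$ residents and $m$ hospitals with strict preferences over
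mutually acceptable partners. Each hospital $h$ has quotas $1\le l(h)\le u(h)$. A
feasible matching gives each resident at most one hospital, and each hospital $h$
either no residents ($h$ is \emph{closed}) or between $l(h)$ and $u(h)$ residents
($h$ is \emph{open}). Residents prefer any acceptable hospital to being unmatched.
The matching is \emph{stable} unless one of the following occurs:
\begin{itemize}
\item a resident prefers an open hospital $h$ to her assignment, and $h$ has a
free place or prefers her to one of its residents;
\item $l(h)$ residents prefer a closed hospital $h$ to their assignments.
\end{itemize}

\paragraph{Graphs and size sets.}
We work in a more general model. An \emph{instance} is a simple graph $(V,E)$
whose vertices are called agents. Each agent $v$ has a strict order on the set
$E(v)$ of its edges; ``first'' always means most preferred. It also has a finite
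\emph{size set} $Q(v)$ of nonnegative integers with $0\in Q(v)$, and we put
$u(v)=\max Q(v)$. For $M\subseteq E$, let $M_v=M\cap E(v)$. The matching $M$ is
\emph{feasible} if $|M_v|\in Q(v)$ for all $v$. Agent $v$ is closed if
$M_v=\emptyset$ and open otherwise. In a \emph{quota instance}, every size set has
the form $\{0\}\cup\{l(v),\dots,u(v)\}$ with $1\le l(v)\le u(v)$.

An agent is \emph{ordinary} if $Q(v)=\{0,1,\dots,u(v)\}$. An instance is
\emph{separated} if every edge has an ordinary end. Residents have size set
$\{0,1\}$, so \HR instances are separated quota instances.

If $a<b$ are consecutive elements of $Q(v)$ with $b-a\ge2$, then the integers
strictly between them form a \emph{gap} of length $b-a-1$. A gap is \emph{long}
if its length is at least two. We let $K$ be the sum of $g-1$ over all gaps of
all agents, where $g$ is the length of the gap. For quota instances, this is
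$\sum_v\max\{0,l(v)-2\}$.

We put $L=|V|+|E|$ and use the standard RAM model. A size set is given by two
quotas or by a bit vector of length at most $|E(v)|+1$. The two list positions of
each edge can be linked in $\Oh(L)$ time by bucket sorting.

\paragraph{Stability.}
For $X\subseteq E(v)$, let $k$ be the largest element of $Q(v)$ with $k\le|X|$.
Agent $v$ \emph{chooses} the set $C_v(X)$ of the first $k$ edges of $X$ and
\emph{rejects} $R_v(X)=X\setminus C_v(X)$. Given a feasible matching $M$, agent
$w$ is \emph{willing} to take $e\in E(w)\setminus M$ if
$e\in C_w(M_w\cup\{e\})$. Let
\[D_v=M_v\cup\{vw\in E\setminus M : w\text{ is willing to take }vw\}.\]
We call $M$ \emph{stable} if
\begin{equation}\label{e:stable}
C_v(D_v)=M_v
\end{equation}
holds for every agent $v$.

For quota instances, stability can be put in the terms of~\cite[Section~6]{BH}.
Say that $w$ \emph{likes} $e\in E(w)\setminus M$ if $|M_w|<u(w)$ or $w$ prefers
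$e$ to an edge of $M_w$. A \emph{blocking pair} is an edge outside $M$ whose two
ends are open and like it. A \emph{blocking coalition} is a closed agent $v$
together with $l(v)$ neighbors $w$ that like $vw$. It is \emph{cautious} if each
of these neighbors is open or has lower quota one. We call a feasible matching
\emph{eagerly stable} if it has no blocking pair and no blocking coalition,
cautious or not.

\paragraph{First observations.}
The following is immediate from the definition of $C_v$.

\begin{observation}\label{o:irc}
If $C_v(X)\subseteq Y\subseteq X$, then $C_v(Y)=C_v(X)$.
\end{observation}

\begin{observation}\label{o:def}
(i) In a quota instance, a feasible matching is stable if and only if it has no
blocking pair and no cautious blocking coalition.

(ii) In an instance consisting of residents and of hospitals with arbitrary size
sets, it suffices to require~\eqref{e:stable} for the hospitals. For \HR, the two
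definitions of stability agree.
\end{observation}

\begin{proof}
(i) An agent is willing to take an edge exactly if it likes the edge and is open
or has lower quota one. For closed $v$, equation~\eqref{e:stable} says that fewer
than $l(v)$ neighbors are willing. For open $v$, it says that $v$ likes no edge
$vw$ that $w$ is willing to take. Such an edge is a blocking pair if $w$ is open,
and a cautious coalition that opens $w$ otherwise.

(ii) The set $D_h$ corresponds to the residents who are matched to $h$ or prefer
$h$ to their assignment. If \eqref{e:stable} holds for $h$, then by
Observation~\ref{o:irc}, $h$ is not willing to take any edge of
$D_h\setminus M_h$. If this is so for all hospitals, then no resident $r$ likes
an edge of $D_r\setminus M_r$, and \eqref{e:stable} holds for $r$. For a hospital
with quotas, \eqref{e:stable} excludes exactly the two situations listed at the
start of this section.
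\end{proof}

\section{Lower Quota Two in Linear Time}\label{s:lin}

This section proves the following theorem.

\begin{theorem}\label{t:lin}
In a separated instance without long gaps, one can find a stable matching or
decide that none exists in $\Oh(L)$ time. In particular, \HR with lower quotas at
most two is solvable in $\Oh(L)\subseteq\Oh(nm)$ time.
\end{theorem}

We first turn stability into a fixed-point condition, then describe the
algorithm, and then prove it correct.

\subsection{Warm-up: Stable Matchings as Fixed Points}

For every agent $v$ and every $e\in E(v)$, we introduce a Boolean variable
$x_{v,e}$. A \emph{configuration} $x$ assigns values to all $2|E|$ variables. We
write $X_v=\{e:x_{v,e}=1\}$ for the set of edges offered to $v$, and likewise
$Y_v$ for a configuration $y$. For $e=vw$, we call $x_{v,e}$ an \emph{input} of
$v$ and $x_{w,e}$ the \emph{output} of $v$ on $e$. Each variable is an input of
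exactly one agent and an output of exactly one agent. Define a map $\Phi$ on
configurations by
\[\Phi(x)_{w,e}=0\iff e\in R_v(X_v)\qquad(e=vw).\]
A \emph{fixed point} is a configuration with $\Phi(x)=x$. Let $M(x)$ be the set of
edges $vw$ that lie in both $X_v$ and $X_w$.

\begin{lemma}\label{l:fix}
In every instance, the following hold.
\begin{enumerate}
\item[(i)] A configuration $x$ is a fixed point if and only if every edge $vw$
lies in $X_v\cup X_w$ and $C_v(X_v)=M(x)_v$ for all $v$.
\item[(ii)] If $x$ is a fixed point, then $M(x)$ is stable.
\item[(iii)] If the instance is separated, then every stable matching equals
$M(x)$ for a fixed point $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Being a fixed point means that $R_v(X_v)=\{vw\in E(v):vw\notin X_w\}$ for all
$v$. As $R_v(X_v)\subseteq X_v$, this forces $vw\in X_v\cup X_w$ for all edges.
Under the latter condition, the right-hand side equals $X_v\setminus M(x)_v$.

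(ii) By (i), $M=M(x)$ is feasible. If $w$ is willing to take $vw\notin M$, then
$vw\notin X_w$ by Observation~\ref{o:irc}, so $vw\in X_v$. Hence
$M_v\subseteq D_v\subseteq X_v$, and Observation~\ref{o:irc}
gives~\eqref{e:stable}.

(iii) Let $M$ be stable. By Observation~\ref{o:irc}, no edge outside $M$ has two
willing ends. Start with $X_v=M_v$ for all $v$, and add each edge $e\notin M$ to
exactly one set as follows. If $e$ has an ordinary end that is not willing to take
it, add $e$ there. Otherwise, one end of $e$ is ordinary and willing and the other
is not ordinary; add $e$ at the latter. An ordinary agent $v$ receives an edge only
if $|M_v|=u(v)$ and the edge comes after all of $M_v$. Any other agent has
$M_v\subseteq X_v\subseteq D_v$. In both cases $C_v(X_v)=M_v$, and (i) applies.
\end{proof}

It thus suffices to find a fixed point. For the rest of this section, we assume
that there are no long gaps. We do not assume that the instance is separated.

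\subsection{Description of the Algorithm}

The algorithm extends a \emph{partial assignment} $\pi$ of the variables. For an
agent $v$, let $I_v$ be the set of edges whose input at $v$ has been set to $1$,
and let $P_v$ be the set of edges whose input at $v$ has not been set to $0$. A
configuration $x$ extends $\pi$ if and only if $I_v\subseteq X_v\subseteq P_v$ for
all $v$.

\paragraph{Rules.}
Fix an agent $v$ and let $i=|I_v|$. We say that $v$ is \emph{waiting} if $i<u(v)$
and $i\notin Q(v)$. In this case $i-1,i+1\in Q(v)$, and we denote the last edge of
$I_v$ by $f$. The typical waiting agent is a hospital with lower quota two and one
certain applicant. Let
\[t=\min\{q\in Q(v):q\ge\min\{i,u(v)\}\}.\]
So $t=i+1$ if $v$ is waiting, and $t=\min\{i,u(v)\}$ otherwise. The following
rules derive values for the outputs of $v$.
\begin{description}
\item[(R1)] Output $1$ on every edge of $E(v)\setminus P_v$.
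\item[(R2)] Output $1$ on the first $t$ edges of $P_v$ (on all of them if
$|P_v|<t$), except on $f$ if $v$ is waiting.
\item[(R3)] Output $0$ on every edge of $I_v$ that is not among the first $u(v)$
edges of $I_v$.
\item[(R4)] If $v$ is waiting and $P_v=I_v$, output $0$ on $f$.
\end{description}
To \emph{propagate} means to add derived values to the assignment until nothing new
is derived. A propagation \emph{fails} if it derives the opposite of an assigned
value, or if a rule reports failure (which one later rule can do). Otherwise, it
returns an assignment that is \emph{saturated}: no rule reports failure on it, and
it contains every value that the rules derive from it.

\paragraph{Search.}
The algorithm picks an unassigned variable, propagates both of its values in
lockstep, and keeps the first propagation that succeeds. Later sections will add
rules and will sometimes need to branch. We therefore state Algorithm~\ref{alg}
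for an arbitrary target set $\Sol$ of configurations and a \emph{potential}
$\kappa$. The potential assigns to each partial assignment a nonnegative integer
that does not increase when the assignment is extended. In this section, $\Sol$ is
the set of fixed points and $\kappa\equiv0$, so no recursive call is made.

\begin{algorithm}[t]
\caption{Propagate the empty assignment. If this fails, answer NO. Otherwise, call
\textsc{Search} on the result.}\label{alg}
\begin{algorithmic}[1]
\Procedure{Search}{$\pi$}
\While{some variable $\xi$ is unassigned}
\State Propagate $\pi\cup\{\xi=0\}$ and $\pi\cup\{\xi=1\}$, alternating single
machine steps.
\State Stop once one returns some $\pi'$ with $\kappa(\pi')=\kappa(\pi)$, or once
both have ended.
\If{such a $\pi'$ was returned}
\State $\pi\gets\pi'$\label{ln:keep}
\Else
\State Call \textsc{Search} on each of the at most two returned
assignments.\label{ln:branch}
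\State \Return a configuration found by these calls, or NO if there is none.
\EndIf
\EndWhile
\State \Return $\pi$ if $\pi\in\Sol$, and NO otherwise.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Correctness of the Algorithm}

We write $\pi\ow x$ for the configuration that agrees with $\pi$ on all assigned
variables and with $x$ elsewhere. The analysis rests on three properties.
\begin{description}
\item[(P1)] If $x\in\Sol$ extends $\pi$, then no rule reports failure on $\pi$,
and all values derived from $\pi$ agree with $x$.
\item[(P2)] Let $\pi$ and $\pi'$ be saturated, where $\pi'$ extends $\pi$ and
$\kappa(\pi')=\kappa(\pi)$. If $x\in\Sol$ extends $\pi$, then $\pi'\ow x\in\Sol$.
\item[(P3)] Consider a sequence of propagations that starts at the empty
assignment, and in which each further propagation starts from the previous result
plus one new value. Every such sequence takes $\Oh(L)$ time in total, including the
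upkeep of $\kappa$. Membership in $\Sol$ can be tested in $\Oh(L)$ time.
\end{description}

\begin{lemma}\label{l:search}
If (P1)--(P3) hold, then Algorithm~\ref{alg} finds an element of $\Sol$ or
correctly reports that $\Sol=\emptyset$ in $\Oh(2^{\kappa(\emptyset)}L)$ time.
\end{lemma}

\begin{proof}
Only elements of $\Sol$ are returned. By (P1), every element of $\Sol$ extends the
result of the initial propagation. Suppose that some $x\in\Sol$ extends the current
assignment $\pi$. In line~\ref{ln:keep}, the configuration $\pi'\ow x$ extends
$\pi'$ and lies in $\Sol$ by (P2). In line~\ref{ln:branch}, the propagation that
gives $\xi$ its value in $x$ has returned an assignment that $x$ extends, by (P1).
By induction on the number of unassigned variables, an element of $\Sol$ is found.

Each call keeps two copies of the data structures, one per propagation, and logs
all writes. In line~\ref{ln:keep}, we undo the discarded propagation and replay
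the kept one on that copy. The discarded propagation made at most one more step
than the kept one, so the cost of the iteration is proportional to the cost of the
kept propagation. By (P3), all such iterations of one call cost $\Oh(L)$ together.
A call reaches line~\ref{ln:branch} at most once, and that iteration also costs
$\Oh(L)$. One scan over the variables supplies all choices of $\xi$. Hence a call
takes $\Oh(L)$ time apart from at most two recursive calls, each of which has
strictly smaller potential.
\end{proof}

\subsubsection{Distances between fixed points}

The next lemma is the reason why lower quota two is tractable. It fails for lower
quota three, where a third applicant turns two rejections into none.

\begin{lemma}\label{l:nonexp}
For every agent $v$ and all $X,Y\subseteq E(v)$, we have
$|R_v(X)\sd R_v(Y)|\le|X\sd Y|$.
\end{lemma}

\begin{proof}
By the triangle inequality, we may assume that $Y=X\cup\{e\}$ with $e\notin X$. If
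$|X|\ge u(v)$, then $R_v(Y)$ consists of $R_v(X)$ and the last edge of
$C_v(X)\cup\{e\}$. Otherwise, both sets have at most $u(v)$ edges. From such a set,
$v$ rejects nothing if its size is in $Q(v)$, and exactly one edge if not. At least
one of $|X|$ and $|Y|$ is in $Q(v)$. So one of the two rejected sets is empty and
the other has at most one element.
\end{proof}

Summing over all agents shows that $\Phi$ does not increase the Hamming
distance~$d$.

\begin{lemma}\label{l:iso}
Let $x$ and $y$ be fixed points and let $v$ be an agent.
\begin{enumerate}
\item[(i)] $|R_v(X_v)\sd R_v(Y_v)|=|X_v\sd Y_v|$.
\item[(ii)] If $\{0,\dots,a\}\subseteq Q(v)$ and $|X_v|<a$, then $Y_v=X_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequalities of Lemma~\ref{l:nonexp} sum to
$d(\Phi(x),\Phi(y))\le d(x,y)$, which is an equality. So each of them is an
equality.

(ii) Otherwise, let $Z=X_v\sd\{e\}$ for some $e\in X_v\sd Y_v$. As $|Z|\le a$, we
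have $R_v(Z)=\emptyset=R_v(X_v)$. Lemma~\ref{l:nonexp} gives
$|R_v(X_v)\sd R_v(Y_v)|\le|Z\sd Y_v|<|X_v\sd Y_v|$, contradicting (i).
\end{proof}

\subsubsection{Saturated assignments}

\begin{lemma}\label{l:sound}
If a configuration $x$ extends $\pi$, then $\Phi(x)$ agrees with all values that
(R1)--(R4) derive from $\pi$.
\end{lemma}

\begin{proof}
We have $I_v\subseteq X_v\subseteq P_v$. Rule (R1) is correct because only edges of
$X_v$ are rejected, and (R3) because only edges among the first $u(v)$ of $X_v$ are
chosen. If $v$ is waiting and $X_v=I_v$, then $R_v(X_v)=\{f\}$. This proves (R4),
and it proves (R2) in that case. In every other case, $|X_v|\ge t\in Q(v)$, so the
first $t$ edges of $X_v$ are chosen. Each of the first $t$ edges of $P_v$ is one of
them or lies outside $X_v$, so it is not rejected.
\end{proof}

The next two lemmas remain valid when further rules are added, since they use only
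saturation under (R1)--(R4).

\begin{lemma}\label{l:count}
Let $\pi$ be saturated. Then every value assigned by $\pi$ is derived from $\pi$ by
one of (R1)--(R4). Moreover, for every agent $v$, exactly $|I_v|$ of its outputs on
edges of $P_v$ are assigned.
\end{lemma}

\begin{proof}
We claim that (R2)--(R4) derive outputs on at least $i=|I_v|$ edges of $P_v$. If
$v$ is not waiting, then (R2) covers $\min\{i,u(v)\}$ edges and (R3) covers
$\max\{0,i-u(v)\}$ others. If $v$ is waiting and $P_v\ne I_v$, then (R2) covers at
least $i$ edges. If $v$ is waiting and $P_v=I_v$, then (R2) covers $i-1$ edges and
(R4) covers one more.

Counting (R1) as well, the rules derive at least $|E(v)\setminus P_v|+|I_v|$
outputs of $v$, which is the number of assigned inputs of $v$. As $\pi$ is
saturated, every agent satisfies
\[\#\text{assigned inputs}\;\le\;\#\text{outputs derived by (R1)--(R4)}\;\le\;
\#\text{assigned outputs}.\]
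Summed over all agents, both outer terms give the number of assigned variables. So
equality holds throughout for every agent, which proves both statements.
\end{proof}

\begin{lemma}\label{l:over}
If $\pi$ is saturated and $x$ is a fixed point, then $\pi\ow x$ is a fixed point.
\end{lemma}

\begin{proof}
Among the configurations that extend $\pi$, the unique one closest to $x$ is
$y=\pi\ow x$. By Lemmas~\ref{l:sound} and~\ref{l:count}, $\Phi(y)$ also extends
$\pi$. Since $d(\Phi(y),x)=d(\Phi(y),\Phi(x))\le d(y,x)$, we get $\Phi(y)=y$.
\end{proof}

\subsubsection{Running time}

\begin{lemma}\label{l:time}
With rules (R1)--(R4), every sequence of propagations as in (P3) takes $\Oh(L)$
time.
\end{lemma}

\begin{proof}
Newly assigned variables are put in a queue and handed, one at a time, to the agent
whose input they are. The agent then reports its newly derived outputs. The set
$I_v$ only grows and $P_v$ only shrinks. We show that $v$ spends $\Oh(|E(v)|+1)$
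time in total. It maintains $|I_v|$, $|P_v|$, the last edge of $I_v$, and the
status of each edge in constant time per update. This takes care of (R1) and (R4).

For (R2), note that $t$ never decreases. We maintain a prefix of the preference
list and the number of edges of $P_v$ in it. After each update, we lengthen the
prefix until this number is $t$ or the list ends. An edge of $P_v$ is reported when
it enters the prefix, unless $v$ is waiting and the edge is $f$. In that case it is
held back. It is reported when $I_v$ next grows, which is exactly when $v$ stops
waiting. The prefix never gets shorter.

For (R3), suppose that $u(v)\ge1$. Once $|I_v|$ reaches $u(v)$, we keep a pointer
to the $u(v)$-th edge of $I_v$. If a later edge enters $I_v$, we report that edge.
If an earlier edge enters, we report the edge at the pointer and scan to the
preceding edge of $I_v$. The pointer moves in one direction only. If $u(v)=0$, we
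report every edge that enters $I_v$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{t:lin}}

\begin{proof}
Let $\Sol$ be the set of fixed points and let $\kappa\equiv0$.
Lemmas~\ref{l:sound} and~\ref{l:over} give (P1) and (P2). Lemma~\ref{l:time} gives
(P3), since $\Phi$ can be evaluated in linear time. By Lemma~\ref{l:search}, we find
a fixed point $x$ or learn that none exists in $\Oh(L)$ time. By Lemma~\ref{l:fix},
$M(x)$ is stable in the first case, and no stable matching exists in the second.
\end{proof}

\section{Larger Lower Quotas}\label{s:large}

We now allow long gaps. We first show that their cost is single-exponential in $K$,
and then that this cost cannot be avoided.

\subsection{Parameterization by the Total Excess}

\begin{theorem}\label{t:fpt}
In a separated instance, one can find a stable matching or decide that none exists
in $\Oh(3^KL)$ time. In particular, this holds for \HR with
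$K=\sum_h\max\{0,l(h)-2\}$.
\end{theorem}

A closed hospital $h$ rejects all its applicants and may have at most $l(h)-1$ of
them. We therefore need fixed points with a bounded number of rejections.

\begin{lemma}\label{l:budget}
Consider an instance without long gaps, a set $B$ of agents, and an integer
\emph{budget} $g_v\ge0$ for each $v\in B$. Let $k=\sum_{v\in B}\max\{0,g_v-1\}$. In
$\Oh(2^kL)$ time, one can find a fixed point $x$ with $|R_v(X_v)|\le g_v$ for all
$v\in B$ or decide that none exists.
\end{lemma}

\begin{proof}
Let $\Sol$ be the set of these fixed points. In a fixed point, $|R_v(X_v)|$ is the
number of outputs of $v$ with value $0$. Let $z_v(\pi)$ be the number of outputs of
$v$ that $\pi$ sets to $0$. We use the potential
$\kappa(\pi)=\sum_{v\in B}\max\{0,g_v-1-z_v(\pi)\}$ and add one rule for each
$v\in B$.
\begin{description}
\item[(R5)] If $z_v(\pi)>g_v$, report failure. If $z_v(\pi)=g_v$, set all
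unassigned outputs of $v$ to $1$.
\end{description}
Property (P1) is preserved. So is (P3), as (R5) needs one counter and at most one
scan per agent.

For (P2), let $\pi$, $\pi'$ and $x$ be as stated there. By Lemma~\ref{l:over},
$y=\pi'\ow x$ is a fixed point. Let $v\in B$. If $z_v(\pi')=z_v(\pi)$, then every
output of $v$ that is $0$ in $y$ is also $0$ in $x$, because $x$ extends $\pi$. So
$y$ respects the budget of $v$. Now let $z_v(\pi')>z_v(\pi)$. The potential did not
drop, so $z_v(\pi)\ge g_v-1$. As $\pi'$ is saturated, it has $z_v(\pi')=g_v$ and
assigns all outputs of $v$. Again, $y$ respects the budget. The claim now follows
from Lemma~\ref{l:search}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fpt}]
By Lemma~\ref{l:fix}, it suffices to find a fixed point. Cut each size set at its
long gaps into \emph{blocks}. We try every way of selecting one block per agent.
Let $a_v$ and $b_v$ be the smallest and largest elements of the block selected for
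$v$. Let $g_v$ be the length of the long gap following it, with $g_v=\infty$ for
the last block. The \emph{modified instance} has the size sets
\[Q'(v)=\{0,\dots,a_v\}\cup\bigl(Q(v)\cap[a_v,b_v]\bigr),\]
which have no long gaps. We denote its rejection functions by $R'_v$.

For $X\subseteq E(v)$, the number $|C_v(X)|$ lies in the selected block if and only
if $a_v\le|X|\le b_v+g_v$, and in that case $R'_v(X)=R_v(X)$. Moreover, $|R'_v(X)|$
equals $|X|-b_v$ if $|X|\ge b_v$ and is at most one otherwise. So $|X|\le b_v+g_v$
is equivalent to $|R'_v(X)|\le g_v$. Consequently, $x$ is a fixed point of the
given instance if and only if, for some selection, it is a fixed point of the
modified instance with
\[|R'_v(X_v)|\le g_v\quad\text{and}\quad|X_v|\ge a_v\qquad\text{for all }v.\]

We enforce the first family of inequalities by Lemma~\ref{l:budget}. By
Lemma~\ref{l:iso}(ii), the second family holds for all fixed points of the modified
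instance or for none. So it suffices to check it on the fixed point that was found.
Summing over all selections, the running time is $\Oh(L)$ times
\[\prod_{v}\Bigl(1+\sum_{\text{long gaps of }v}2^{g-1}\Bigr)
\le\prod_{\text{long gaps}}\bigl(1+2^{g-1}\bigr)
\le\prod_{\text{long gaps}}3^{g-1}=3^K,\]
where $g$ is the length of the respective gap.
\end{proof}

\subsection{Two Hardness Results}

\begin{proposition}\label{p:one}
\HR is NP-complete even if all hospitals but one have lower quota two and all upper
quotas exceed $n$. Unless ETH fails, these instances cannot be solved in
$2^{o(K)}L^{\Oh(1)}$ time.
\end{proposition}

\begin{proof}
Membership in NP is clear. We reduce from \textsc{Vertex Cover} with solution size
$k\ge1$. This problem is NP-hard and, under ETH, cannot be solved in $2^{o(k)}$
times polynomial time~\cite[Chapter~14]{Cygan}.

\textbf{Construction:} We create a hospital $h^*$ with lower quota $k+2$. All other
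hospitals have lower quota two, so $K=k$. All upper quotas exceed $n$. For each
edge $e$ of the given graph, we create a hospital $h_e$. For each vertex $v$, we
create hospitals $a_v,b_v$ and two residents
\[r_v\colon a_v\succ(\text{all }h_e\text{ with }v\in e,\text{ in any order})\succ b_v,
\qquad s_v\colon b_v\succ h^*\succ a_v.\]
Following~\cite{BH}, we keep $h^*$ closed by means of a preference cycle. It uses
hospitals $h_0,\dots,h_3$ and residents
\[r^*\colon h^*\succ h_0,\qquad t_1\colon h_0\succ h_1\succ h_2,\qquad
t_2\colon h_2\succ h_3,\qquad t_3\colon h_3\succ h_1.\]
The hospitals' preferences are arbitrary.

{\bfseries($\Rightarrow$)} Let $U$ be a vertex cover with $|U|\le k$. Open $h_0$,
$h_3$, each $a_v$ with $v\in U$, and each $b_v$ with $v\notin U$. Every open
hospital receives both residents it accepts, so it is in no blocking pair. Exactly
$|U|+1<k+2$ residents prefer $h^*$ to their assignment. Every other closed hospital
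accepts two residents, at least one of whom has her first choice. So the matching
is stable.

{\bfseries($\Leftarrow$)} Consider a stable matching. At most one of $h_1,h_2,h_3$
is open. Suppose that $h_0$ is closed. If $h_1$, $h_2$ or $h_3$ is open, then a
coalition opens $h_3$, $h_1$ or $h_2$, respectively. If none is open, then a
coalition opens any of them. So $h_0$ is open and contains $r^*$. Then $h^*$ is
closed, since otherwise it would block with $r^*$.

For each vertex $v$, one of $a_v$ and $b_v$ is open, since otherwise $s_v$ is
unmatched and opens $a_v$ with $r_v$. Hence all $h_e$ are closed. Let
$U=\{v:a_v\text{ is open}\}$. As no coalition opens any $h_e$, the set $U$ is a
vertex cover. As no coalition opens $h^*$, we have $|U|+1<k+2$.
\end{proof}

Next, we show that the condition on size sets in Theorem~\ref{t:lin} is exact.

\begin{proposition}\label{p:dich}
Fix a size set $Q$, and consider instances consisting of residents and of hospitals
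with size set $Q$. Deciding whether a stable matching exists takes $\Oh(L)$ time if
$Q$ has no long gap, and is NP-complete otherwise.
\end{proposition}

\begin{proof}
The first part follows from Theorem~\ref{t:lin}, and membership in NP is clear. Let
$a<b$ be consecutive elements of $Q$ with $b-a\ge3$. \HR is NP-hard even if every
hospital $h$ has $l(h)\in\{2,3\}$ and accepts exactly $l(h)$
residents~\cite[proof of Theorem~1]{BH}. Given such an instance, give each hospital
$h$ the size set $Q$ and add $b-l(h)\ge a$ dummy residents. They accept only $h$,
and $h$ ranks them first.

The dummies of $h$ always belong to $D_h$. If all $l(h)$ original residents belong
to $D_h$ too, then $|D_h|=b$ and $h$ chooses all of them. Otherwise,
$a\le|D_h|<b$ and $h$ chooses only dummies. So $h$ chooses the same original
residents as in the given instance. By Observation~\ref{o:def}(ii), a stable
matching of the new instance restricts to a stable matching of the given one.
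Conversely, a stable matching of the given instance extends to one of the new
instance by adding the chosen dummies.
\end{proof}

\section{Lower Quotas on Both Ends of an Edge}\label{s:both}

Boehmer and Heeger~\cite[Section~6]{BH} ask whether quota instances on arbitrary
graphs are solvable in polynomial time if all lower quotas are at most two. They
let a neighbor join a blocking coalition if it is undersubscribed or can improve on
a partner. Some closed agents must count as undersubscribed here, as otherwise the
empty matching is always stable.

There are two natural choices. Admitting only the closed agents with lower quota
one gives stability, by Observation~\ref{o:def}(i); this notion specializes exactly
to \HR. Admitting all closed agents gives the more demanding notion of eager
stability. We show that the answer is negative for the first notion (unless
$\mathrm{P}=\mathrm{NP}$) and positive for the second.

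\subsection{An NP-Completeness Result for Stability}

\begin{theorem}\label{t:hard}
Deciding whether a quota instance has a stable matching is NP-complete, even if the
graph is bipartite and every agent has $l(v)=u(v)\le2$.
\end{theorem}

\begin{proof}
Membership in NP is clear. We reduce from \textsc{Satisfiability}.

\textbf{Construction:} We first build a graph $G_0$ whose agents have both quotas
equal to one. For each occurrence $o$ of a literal in a clause $c$, create agents
$p_o$ and $q_o$. For each clause $c$, create agents $c,c',c''$. With arbitrary
orders inside the parentheses, the preferences are
\begin{gather*}
p_o\colon q_o\succ(\text{all }p_{o'}\text{ with }o'\text{ an occurrence of the
opposite literal})\succ c,\qquad q_o\colon p_o,\\
c\colon(\text{all }p_o\text{ with }o\text{ in }c)\succ c'\succ c'',\qquad
c'\colon c''\succ c,\qquad c''\colon c\succ c'.
\end{gather*}
Call the edges $p_oq_o$ and $p_oc$ \emph{free} and all other edges \emph{firm}.
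Subdivide each firm edge by one new agent and each free edge by three. The new
agents have both quotas equal to two and arbitrary preferences. Every edge becomes
a path of even length, so the resulting graph is bipartite.

A feasible matching contains all or none of the edges of each path. Feasible
matchings therefore correspond to the one-to-one matchings $N$ of $G_0$. Every
unused edge has a closed end with lower quota two. So there is no blocking pair,
and no cautious coalition opens an agent of $G_0$. A closed agent inside a free
path has a closed neighbor with lower quota two, so no cautious coalition opens it
either. The agent inside an unused firm path is opened by a cautious coalition
exactly if both ends prefer that edge to their situation in $N$. In this case we
say that the edge blocks $N$. Hence a stable matching exists if and only if some
$N$ is blocked by no firm edge.

{\bfseries($\Rightarrow$)} Given a satisfying assignment, pick one true occurrence
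$o$ in each clause $c$, and put $p_oc$ and $c'c''$ into $N$. Match every other $p_o$
to $q_o$. Agent $c$ prefers its partner to $c'$ and $c''$, and every edge
$p_op_{o'}$ has an end that is matched to its first choice. So no firm edge blocks.

{\bfseries($\Leftarrow$)} Suppose that no firm edge blocks $N$. Each $c$ is matched
to some $p_o$. Otherwise, one of $c,c',c''$ is unmatched, and it blocks with the
agent that ranks it first within the triangle. No two of the selected occurrences
$o,o'$ have opposite literals, since $p_op_{o'}$ would block. Making the selected
literals true satisfies the formula.
\end{proof}

\subsection{An Algorithm for Eager Stability}

\begin{theorem}\label{t:eager}
In a quota instance on an arbitrary graph, one can find an eagerly stable matching
or decide that none exists in $\Oh(3^KL)$ time. If all lower quotas are at most
two, the running time is $\Oh(L)$.
\end{theorem}

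The difficulty is that an edge between two closed agents now counts towards
coalitions at both ends, whereas a fixed point offers it to only one end. We first
describe the missing constraints and then enforce them by one more rule.

\subsubsection{Good fixed points}

We try every set $B\subseteq\{v:l(v)\ge3\}$ as the set of closed agents with lower
quota at least three. If all lower quotas are at most two, only $B=\emptyset$
occurs. Let $\beta(v)$ be the number of neighbors of $v$ in $B$, and put
\[T=\{v:l(v)=2,\ \beta(v)=0\},\qquad W=V\setminus(B\cup T).\]
The instance $\mathcal I_B$ is obtained by deleting all edges inside $B$, giving
the agents of $B$ the size set $\{0\}$, and giving each $v\in W$ the size set
$\{0,\dots,u(v)\}$. It has no long gaps. The symbols $l$ and $\beta$ and the word
``likes'' always refer to the given instance.

In a configuration $x$ of $\mathcal I_B$, agent $v$ \emph{points to} $w$ if
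$v\in T$ and $X_v=\{vw\}$. Let $p(w)$ be the number of agents that point to $w$. An
agent is closed in $x$ if it is closed in $M(x)$. We call a fixed point $x$
\emph{good} if the following hold.
\begin{description}
\item[(G1)] Every $v\in W$ has $|X_v|\ge l(v)$, or has $X_v=\emptyset$ and
$\beta(v)<l(v)$.
\item[(G2)] Every $v\in B$ has $|X_v|\le l(v)-1-\beta(v)$.
\item[(G3)] Every closed $w\in W$ has $p(w)=0$, and every closed $w\in T$ has
$|X_w|+p(w)\le1$.
\end{description}

\begin{lemma}\label{l:good}
A matching is eagerly stable if and only if it equals $M(x)$ for some $B$ and some
good fixed point $x$ of $\mathcal I_B$.
\end{lemma}

\begin{proof}
Both directions use the inequality
\begin{equation}\label{e:count}
|X_w|+p(w)+\beta(w)<l(w)\qquad\text{for all closed }w.
\end{equation}

{\bfseries($\Rightarrow$)} Let $M$ be eagerly stable, and let $B$ consist of its
closed agents with lower quota at least three. Start with $X_v=M_v$, and add each
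edge $e\notin M$ of $\mathcal I_B$ to exactly one set. If some end does not like
$e$, add it there. Otherwise, $e$ has a closed end, as it is not a blocking pair.
Add it at its end in $B$ if it has one, and at any closed end if not. Then
$M(x)=M$. An open agent $v$ receives only edges it does not like, so
$C_v(X_v)=M_v$.

Let $w$ be closed. Consider the edges in $X_w$, the edges from agents that point to
$w$, and the edges of the given instance between $w$ and $B$. Closed agents like
all their edges, and pointing agents are closed. By construction, these three sets
of edges are therefore disjoint, and each of their edges is liked by the end other
than $w$. As no coalition opens $w$, inequality~\eqref{e:count} holds.

A closed $w\in W$ has $l(w)-\beta(w)\le1$, so \eqref{e:count} gives
$X_w=\emptyset$, $p(w)=0$ and $\beta(w)<l(w)$. A closed $w\in T$ has
$|X_w|+p(w)\le1$. Thus $C_w(X_w)=\emptyset$ in $\mathcal I_B$ for all closed $w$,
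and $x$ is a fixed point by Lemma~\ref{l:fix}(i). These conclusions, the
feasibility of $M$, and \eqref{e:count} for $w\in B$ give (G1)--(G3).

{\bfseries($\Leftarrow$)} By (G1), $M(x)$ is feasible in the given instance. An open
agent $v$ does not like any edge of $R_v(X_v)$. Every edge of $\mathcal I_B$ outside
$M(x)$ is rejected by one of its ends, so there is no blocking pair.

Let $w$ be closed, and let $v\notin B$ be a neighbor that likes $vw$. If
$vw\notin X_w$, then $v$ rejects $vw$. So $v$ is closed and $X_v\ne\emptyset$, which
means that $v\in T$ and $v$ points to $w$. Hence at most $|X_w|+p(w)+\beta(w)$
neighbors like their edge to $w$, and it remains to check~\eqref{e:count}. For
$w\in W$, it follows from (G1) and (G3). For $w\in T$, it follows from (G3) and
$\beta(w)=0$. For $w\in B$, it follows from (G2), as $w$ has no neighbor in $T$.
\end{proof}

\subsubsection{Marked agents}

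Fix $B$. We compute one fixed point of $\mathcal I_B$ in $\Oh(L)$ time, as in
Section~\ref{s:lin}. By Lemma~\ref{l:iso}(ii), condition (G1) holds for all fixed
points or for none, and the set $W_0$ of closed agents of $W$ is the same in all of
them. We discard $B$ if there is no fixed point, if (G1) fails, or if a right-hand
side in (G2) is negative. Otherwise, let $\Sol$ be the set of good fixed points.

Agents of $B$ reject all their offers, so (G2) is a budget constraint. We handle it
by rule (R5) and the potential $\kappa$ from Lemma~\ref{l:budget}, with
$g_v=l(v)-1-\beta(v)$.

It remains to enforce (G3). Given a partial assignment, call $v\in T$
\emph{settled} if $I_v=P_v=\{vw\}$ for some $w$. Then $v$ points to $w$ in every
extension. Call $v\in T$ \emph{marked} if it has a neighbor $w$ such that
\begin{description}
\item[(M1)] $w\in W_0$, or
\item[(M2)] $w$ is settled, or
\item[(M3)] $w\in T$, $P_w=\emptyset$, and a settled agent other than $v$ points to
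$w$.
\end{description}
We add the following rule.
\begin{description}
\item[(R6)] If $v$ is marked, output $1$ on the first two edges of $P_v$ (on all of
them if $|P_v|<2$).
\end{description}

\begin{lemma}\label{l:p13}
Rules (R1)--(R6) satisfy (P1) and (P3).
\end{lemma}

\begin{proof}
Only (R6) needs to be checked. Let $x\in\Sol$ extend $\pi$, and let $v$ be marked
because of its neighbor $w$. Suppose that $|X_v|=1$. In cases (M1) and (M3), we have
$X_w=\emptyset$, so $vw\in X_v$ and $v$ points to $w$. This violates (G3) at $w$. In
case (M2), both $X_v$ and $X_w$ are singletons and one of them contains $vw$. So one
of the two agents points to the other, which again violates (G3). Hence
$|X_v|\ne1$. Then $X_v$ is empty or its first two edges are chosen. In both cases,
$v$ rejects neither of the first two edges of $P_v$. This proves (P1).

Marks persist when the assignment is extended. Conditions (M1) and (M2) each need at
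most one scan of the neighbors of $w$. Condition (M3) needs at most two, since all
neighbors of $w$ in $T$ are marked once two settled agents have been processed. The
first two edges of $P_v$ are tracked by a growing prefix as in Lemma~\ref{l:time}.
Finally, (G1)--(G3) can be tested in linear time. This proves (P3).
\end{proof}

\begin{lemma}\label{l:p2}
Rules (R1)--(R6) satisfy (P2).
\end{lemma}

\begin{proof}
Let $\pi$, $\pi'$ and $x$ be as in (P2), and let $y=\pi'\ow x$. By the proof of
Lemma~\ref{l:budget}, $y$ is a fixed point that satisfies (G2). Like every fixed
point, it satisfies (G1). To prove (G3), we need two claims. The sets $I_v,P_v$ and
the terms settled and marked refer to $\pi'$.

\medskip\noindent{\bfseries Claim 1:} If $v$ is marked, then $P_v=\emptyset$ or
$|I_v|\ge2$. In particular, $|Y_v|\ne1$.

By Lemma~\ref{l:count}, exactly $|I_v|$ outputs of $v$ on $P_v$ are assigned. So
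(R6) gives $|I_v|\ge\min\{2,|P_v|\}$. This leaves only the case $|I_v|=|P_v|=1$ to
exclude. There, $v$ is waiting, and (R4) and (R6) derive opposite values. This is
impossible, as $\pi'$ is saturated.

\medskip\noindent{\bfseries Claim 2:} If $v\in T$ is not settled and $|Y_v|=1$, then
$X_v=Y_v$.

Let $Y_v=\{e\}$. Then $R_v(Y_v)=\{e\}$, so the output of $v$ on $e$ is $0$ in $y$.
If $\pi'$ assigned this value, then (R3) or (R4) would derive it, by
Lemma~\ref{l:count}. But (R3) needs $|I_v|>u(v)\ge2$, and (R4) would make $v$
settled. So the value comes from $x$, and $e\in R_v(X_v)$. If $X_v\ne\{e\}$, then
this forces $|X_v|>u(v)$, and
\[|R_v(X_v)\sd R_v(Y_v)|=|X_v|-u(v)-1<|X_v|-1=|X_v\sd Y_v|.\]
This contradicts Lemma~\ref{l:iso}(i).

\medskip
Suppose now that $y$ violates (G3). Then one of the following cases occurs in $y$.

{\bfseries Case 1:} An agent $v$ points to some $w\in W_0$.

Then $v$ is marked by (M1), contradicting Claim~1.

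{\bfseries Case 2:} An agent $v$ points to some $w\in T$ with $|Y_w|=1$.

If one of $v,w$ is settled, then the other is marked by (M2), contradicting Claim~1.
Otherwise, Claim~2 gives $X_v=Y_v$ and $X_w=Y_w$. So $x$ violates (G3), a
contradiction.

{\bfseries Case 3:} Two agents $v\ne v'$ point to some $w\in T$ with
$Y_w=\emptyset$.

Suppose that one of them, say $v$, is settled. Then $w$ is marked by (M2). Since
$I_w\subseteq Y_w=\emptyset$, Claim~1 gives $P_w=\emptyset$. So $v'$ is marked by
(M3), contradicting Claim~1. Hence neither is settled, and by Claim~2 both point to
$w$ in $x$. Lemma~\ref{l:iso}(i) and $Y_w=\emptyset$ give $|R_w(X_w)|=|X_w|$, so $w$
is closed in $x$. Thus $x$ violates (G3), a contradiction.
\end{proof}

\subsubsection{Proof of Theorem~\ref{t:eager}}

\begin{proof}
For each $B$ that is not discarded, we have
$\kappa(\emptyset)\le\sum_{v\in B}(l(v)-2)$. By Lemmas~\ref{l:search},
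\ref{l:p13} and~\ref{l:p2}, Algorithm~\ref{alg} finds a good fixed point of
$\mathcal I_B$, if there is one, in $\Oh(2^{\kappa(\emptyset)}L)$ time. By
Lemma~\ref{l:good}, doing so for all $B$ solves the problem. The total running time
is $\Oh(L)$ times
\[\sum_B\prod_{v\in B}2^{l(v)-2}=\prod_{v:\,l(v)\ge3}\bigl(1+2^{l(v)-2}\bigr)\le3^K.
\qedhere\]
\end{proof}

\section{Conclusion}

Lower quotas of two add no asymptotic cost to the Hospital Residents problem, and
each unit of lower quota beyond two multiplies our time bound by at most three. On
arbitrary graphs, the same holds for eager stability. For stability, it holds as
long as no two agents with lower quota at least two are adjacent, and the problem is
NP-complete without this restriction.

We do not know whether the base $3$ is best possible; Proposition~\ref{p:one}
excludes only a subexponential dependence on $K$. In particular, it remains open
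whether \HR can be solved in $\Oh(2^KL)$ time.

\end{document}
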